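\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\diamond$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Cs}{C^\infty_{0,\sigma}(\Omega)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On Onsager's conjecture in domains with rough boundary}
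\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how rough the boundary of a bounded open set
$\Omega\subset\R^n$ can be for the conservation part of Onsager's
conjecture to hold. Consider a weak solution of the Euler equations of
class $L^3_tC^\gamma_x$, $\gamma>1/3$, which satisfies the impermeability
condition in the $L^q$ sense for every finite $q$. We prove that it
conserves energy whenever the upper Minkowski dimension of $\partial\Omega$
is less than $n-1+\gamma$. Nothing else is assumed about $\Omega$, and
nothing about the pressure. For $n\geq3$ the threshold is sharp: for each
$\gamma<1$ we construct a $C^\gamma$ solution that loses energy in a bounded
domain whose boundary has dimension at most $n-1+\gamma$. In finitely
connected planar domains, $\gamma>1/3$ suffices whatever the dimension of
the boundary. The main tool is a symmetric smoothing operator that preserves
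compactly supported solenoidal fields in an arbitrary bounded open set.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an ideal incompressible fluid filling a bounded open set
$\Omega\subset\R^n$, $n\geq2$. Its velocity $\bu$ and pressure $p$ satisfy
the Euler equations
\begin{equation}\label{euler}
\partial_t\bu+\nabla\cdot(\bu\otimes\bu)+\nabla p=0,\qquad
\nabla\cdot\bu=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
and the impermeability condition $\bu\cdot\mathbf{n}=0$ on $\partial\Omega$.
If the solution and the boundary are smooth, multiplication by $\bu$ gives
\begin{equation}\label{localbalance}
\partial_t\frac{|\bu|^2}{2}
+\nabla\cdot\Big[\Big(\frac{|\bu|^2}{2}+p\Big)\bu\Big]=0,
\end{equation}
and the divergence theorem shows that $\int_\Omega|\bu|^2$ is constant.
In his work on turbulence \cite{Onsager}, Onsager predicted that the energy
is still conserved when $\bu$ is H\"older continuous with exponent
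$\gamma>1/3$, and that it need not be when $\gamma<1/3$.

In the absence of a boundary, both assertions are theorems. Conservation
was proved by Constantin, E and Titi \cite{CET}, after a result of Eyink
\cite{Eyink}. It was localized by Duchon and Robert \cite{DR} and refined
in critical Besov spaces by Cheskidov, Constantin, Friedlander and Shvydkoy
\cite{CCFS}. Non-conservative solutions for every $\gamma<1/3$ were
constructed by Isett \cite{Isett}. See \cite{BDSV} for dissipative
solutions, \cite{EPP} for solutions with compact support in $\R^3$, and
\cite{GR} for dimension two.

For bounded domains of class $C^2$, conservation for $\gamma>1/3$ is due to
Bardos and Titi \cite{BT}. Robinson, Rodrigo and Skipper \cite{RRS} treated
a flat wall by reflection. Bardos, Titi and Wiedemann \cite{BTW} and Drivas
and Nguyen \cite{DN} showed that Onsager regularity is needed only in the
interior, provided the velocity and the pressure are suitably controlled
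near a smooth wall. De Rosa and Inversi \cite{DI} reached Lipschitz domains,
also under a hypothesis on the pressure near the boundary. Estimates for the
pressure come from a Neumann problem. They are proved in \cite{BBT,DLS} for
sufficiently smooth domains, and planar Lipschitz domains are studied in
\cite{Planar}. As far as we know, it has remained open whether Onsager's
exponent depends on the domain, and no boundary rougher than Lipschitz has
been treated.

We show that the exponent does depend on the domain, and we find the sharp
threshold in terms of the dimension $d$ of the boundary. Energy is conserved
if $\gamma>\max\{1/3,\,d+1-n\}$, and for $n\geq3$ conservation can fail at
$\gamma=d+1-n$. In particular, no H\"older exponent less than one implies
conservation in all bounded domains of $\R^3$. The inequality
$d<n-1+\gamma$ is familiar from the Gauss--Green theorem of Harrison and
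Norton \cite{HN} for H\"older forms on fractal boundaries.

Such a theorem cannot simply be applied to \eqref{localbalance}, because no
pressure estimate is available in a general open set. One can try to remove
the pressure by testing \eqref{euler} with a regularization $G\bu$ of the
velocity. The operator $G$ must then preserve both the divergence constraint
and the boundary condition. It should also be symmetric, so that
$\langle\partial_t\bu,G\bu\rangle$ is a time derivative. Composing a
mollifier with the Helmholtz projection of $\Omega$ meets these
requirements, but in a general open set this projection is controlled only
in $L^2$.

Our proof uses the Helmholtz projection of $\R^n$ instead. Its composition
with a radial high-pass filter has a compactly supported kernel. With such
operators we subtract from $\bu$ its high frequencies in each ball of a
Whitney covering, and the resulting operator $G$ has all the required
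properties. Related ways of localizing the pressure appear in Constantin
\cite{Constantin} and Kwon \cite{Kwon}. The contribution of each ball is
computed by the identity of Duchon and Robert, and a density argument shows
that the contributions add up to zero. The counterexample is explicit. It is
a flow in a closed duct, made of three shear flows with H\"older profiles.

\subsection{Statement of the main results}

Throughout, $\Omega\subset\R^n$ is non-empty, bounded and open,
$\delta(x):=\dist(x,\partial\Omega)$, $0<\gamma<1$ and $0<T<\infty$.
A domain is a connected open set, and $q'$ is the exponent conjugate to $q$.
For a compact set $E\subset\R^n$, $\dim E$ denotes the upper Minkowski
dimension, that is, the infimum of the numbers $d$ for which
$|\{x:\dist(x,E)<r\}|=O(r^{n-d})$ as $r\to0$.

\begin{definition}[Solenoidal Fields and Weak Solutions]\label{def:weak}
Let $\Cs$ be the space of smooth divergence-free fields with compact support
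in $\Omega$, and let $L^q_\sigma(\Omega)$ be its closure in $L^q(\Omega)$.
A \emph{weak solution} of \eqref{euler} is a field
$\bu\in L^2(0,T;L^2_\sigma(\Omega))$ such that
\[
\int_0^T\!\!\int_\Omega
\big(\bu\cdot\partial_t\bw+\bu\otimes\bu:\nabla\bw\big)\,dx\,dt=0
\]
for all divergence-free $\bw\in C_0^\infty(\Omega\times(0,T))^n$.
It \emph{conserves energy} if $\|\bu(t)\|_{L^2(\Omega)}$ is equal to a
constant for almost every $t$.
\end{definition}

Membership in $L^q_\sigma(\Omega)$ is the usual form of the impermeability
condition when $\partial\Omega$ has no normal. We write
$\bu\in L^3(0,T;C^\gamma(\overline\Omega))$ if
$t\mapsto\|\bu(t)\|_{C^\gamma(\overline\Omega)}$ belongs to $L^3(0,T)$.

\begin{theorem}[Energy Conservation]\label{thm:main}
Let $n\geq2$, $1/3<\gamma<1$ and $d:=\dim\partial\Omega$. A weak solution
$\bu\in L^3(0,T;C^\gamma(\overline\Omega))$ conserves energy in each of the
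following cases.
\begin{itemize}
\item[(I)] There is $q\in[2,\infty)$ such that $d<n-(1-\gamma)q'$ and
$\bu(t)\in L^q_\sigma(\Omega)$ for almost every $t$. In particular, this
holds if
\begin{equation}\label{threshold}
d<n-1+\gamma
\end{equation}
and $\bu(t)\in L^q_\sigma(\Omega)$ for all finite $q$ and almost every $t$.
\item[(II)] Inequality \eqref{threshold} holds, and $\Omega$ is a uniform
domain or a domain with continuous boundary.
\item[(III)] $n=2$ and $\R^2\setminus\Omega$ has finitely many connected
components.
\end{itemize}
\end{theorem}

Here a domain has continuous boundary if it is locally the region above the
graph of a continuous function. Uniform domains are the
$(\varepsilon,\infty)$-domains of Jones \cite{Jones}.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $n\geq3$ and $0<\gamma<1$. There are a bounded domain
$\Omega\subset\R^n$ with $\dim\partial\Omega\leq n-1+\gamma$ and a non-zero
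field $\bU\in C^\gamma(\overline\Omega)$, belonging to $L^q_\sigma(\Omega)$
for all finite $q$, such that
\begin{equation}\label{example}
\bu(x,t)=\frac{\bU(x)}{1+t},\qquad p(x,t)=\frac{x_1+x_2+x_3}{(1+t)^2}
\end{equation}
solve \eqref{euler} in the sense of distributions in
$\Omega\times(0,\infty)$. In particular, $\bu$ is a weak solution with
strictly decreasing energy.
\end{theorem}

\begin{remark}
Condition \eqref{threshold} holds for every $\gamma>1/3$ as soon as
$d\leq n-2/3$. A boundary of class $C^{0,\beta}$ has $d\leq n-\beta$, so
(II) applies to it when $\gamma>\max\{1/3,1-\beta\}$. Case (III) includes
every bounded simply connected planar domain, even if its boundary has
positive area.
\end{remark}

\subsection{Organization of the manuscript}

Section \ref{sec:prelim} fixes the notation and recalls a commutator
estimate and the computation of the local energy flux. Section \ref{sec:aux}
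contains three independent ingredients: the smoothing operator (Subsection
\ref{sub:smooth}), two approximation results for solenoidal fields
(Subsection \ref{sub:approx}), and the profile used in the counterexample
(Subsection \ref{sub:profile}). In Section \ref{sec:proofs} we prove a
general criterion for energy conservation, deduce Theorem \ref{thm:main}
from it, and then prove Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is essentially known. We prove the two lemmas
in the form in which they will be used.

\subsection{Basic notations}

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product,
$\|\cdot\|_2$ for its norm, and
$\bu\otimes\bu:\nabla\bw=\sum_{i,k}u_iu_k\partial_kw_i$. The norm of
$C^\gamma$ is the sum of the supremum norm and the H\"older seminorm. Fields
in $L^2_\sigma(\Omega)$ are extended by zero, so they are divergence-free in
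all of $\R^n$. For a kernel $\eta$ we set
$\eta_\epsilon(x):=\epsilon^{-n}\eta(x/\epsilon)$. The fundamental solution
of the Laplacian is denoted by $\Gamma$.

We fix a Whitney covering of $\Omega$ by balls $B_j=B(x_j,r_j)$, $j\geq1$,
with $r_j=\delta(x_j)/8$ (cf.\ \cite[Chapter VI]{Stein}). The concentric
balls $B_j^*:=4B_j$ have bounded overlap, a compact subset of $\Omega$ meets
finitely many of them, and $\delta$ is comparable to $r_j$ on $B_j^*$. We
also fix $\varphi_j\in C_0^\infty(B_j)$ with
\[
\varphi_j\geq0,\qquad \sum_j\varphi_j=1\ \text{ in }\Omega,\qquad
|\nabla^k\varphi_j|\leq C_kr_j^{-k}.
\]

\begin{definition}[Oscillation and Whitney Pairing]
For vector fields $\bv,\bw$ on $\Omega$, let
\[
[\bv]_\gamma:=\sup_j\ r_j^{-\gamma}
\operatorname*{ess\,sup}_{x,y\in B_j^*}|\bv(x)-\bv(y)|,\qquad
\Lambda(\bv,\bw):=\sum_jr_j^{\gamma-1}
\|\bv\|_{L^2(B_j^*)}\|\bw\|_{L^2(B_j^*)}.
\]
\end{definition}

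Clearly $[\bv]_\gamma\leq C\|\bv\|_{C^\gamma(\overline\Omega)}$.

\subsection{Commutators and the Local Energy Flux}

\begin{lemma}[Commutator Estimate]\label{lem:comm}
Let $A$ be a Fourier multiplier whose matrix-valued symbol
$a\in C^1(\R^n\setminus\{0\})$ satisfies
$|a(\xi)|+|\xi||\nabla a(\xi)|\leq C_0$. Then
\[
\big\|\nabla\big(\varphi_jA\bw-A(\varphi_j\bw)\big)\big\|_2
\leq CC_0\,r_j^{-1}\|\bw\|_2,\qquad\bw\in L^2(\R^n).
\]
\end{lemma}

\pf The functions $\xi_ka(\xi)$ are Lipschitz with constant $CC_0$. Since
\[
\xi_k\big(a(\xi)-a(\xi')\big)
=\xi_ka(\xi)-\xi_k'a(\xi')+(\xi_k'-\xi_k)a(\xi'),
\]
we have $|\xi||a(\xi)-a(\xi')|\leq CC_0|\xi-\xi'|$. By Plancherel's theorem
and Young's inequality, the norm to be estimated is at most
$CC_0\||\xi|\widehat{\varphi_j}\|_{L^1}\|\bw\|_2$. Finally,
$\||\xi|\widehat{\varphi_j}\|_{L^1}\leq Cr_j^{-1}$ by scaling. \fin

The next computation is that of Duchon and Robert \cite{DR}. It does not use
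the Euler equations.

\begin{lemma}[Local Flux]\label{lem:flux}
Let $\theta\in C_0^\infty(B(0,2))$ be even with $\int\theta=1$. Let
$\bu\in L^3(0,T;L^\infty(B_j^*))$ be divergence-free and satisfy
\begin{equation}\label{interior}
\int_0^T\!\!\int_{B_j}|\bu(x+h,t)-\bu(x,t)|^3\,dx\,dt=o(|h|)
\qquad\text{as }h\to0.
\end{equation}
Then, as $\epsilon\to0$,
\[
I_\epsilon:=\int\bu\otimes\bu:\nabla(\varphi_j\,\theta_\epsilon*\bu)\,dx
\longrightarrow\frac12\int|\bu|^2\,\bu\cdot\nabla\varphi_j\,dx
\qquad\text{in }L^1(0,T).
\]
\end{lemma}

\pf Write $\varphi=\varphi_j$ and $f^\epsilon=\theta_\epsilon*f$. For
$\epsilon\leq r_j$, only the values of $\bu$ in $3B_j$ occur below. Put
\[
R_\epsilon(x):=\int\nabla\theta_\epsilon(h)\cdot
\big(\bu(x+h)-\bu(x)\big)\,|\bu(x+h)-\bu(x)|^2\,dh.
\]
By \eqref{interior}, $R_\epsilon\to0$ in $L^1(B_j\times(0,T))$. Expanding
the product, using $\nabla\cdot\bu=0$ and integrating by parts, we get
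\begin{equation}\label{DRidentity}
\int\varphi R_\epsilon
=\int\big((|\bu|^2\bu)^\epsilon-(|\bu|^2)^\epsilon\bu\big)\cdot\nabla\varphi
-2\int\bu\otimes\bu:\nabla(\varphi\bu)^\epsilon
-2\int\varphi\,\bu\otimes\bu:\nabla\bu^\epsilon.
\end{equation}
The first integral on the right tends to zero. The operators
$\bw\mapsto\nabla((\varphi\bw)^\epsilon-\varphi\bw^\epsilon)$ are uniformly
bounded on $L^2$ by Lemma \ref{lem:comm}. They tend to zero on test
functions, hence strongly. So the second integral is $I_\epsilon+o(1)$. The
third one equals
\[
I_\epsilon-\int(\bu\cdot\bu^\epsilon)\,\bu\cdot\nabla\varphi
=I_\epsilon-\int|\bu|^2\,\bu\cdot\nabla\varphi+o(1).
\]
These three errors tend to zero for almost every $t$, and they are bounded
by a multiple of $\|\bu(t)\|^3_{L^\infty(B_j^*)}$. Thus they tend to zero in
$L^1(0,T)$, and \eqref{DRidentity} gives
$4I_\epsilon\to2\int|\bu|^2\bu\cdot\nabla\varphi$. \fin

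\section{Auxiliary Results}\label{sec:aux}

The first two subsections prepare the proof of Theorem \ref{thm:main}, and
the third prepares that of Theorem \ref{thm:sharp}.

\subsection{A Symmetric Smoothing Operator for Solenoidal Fields}
\label{sub:smooth}

Fix a radial $\eta\in C_0^\infty(B(0,1))$ with $\int\eta=1$, and set
\[
D_\epsilon\bw:=\bw-\eta_\epsilon*\bw,\qquad\theta:=2\eta-\eta*\eta.
\]
Then $\bw-D_\epsilon^2\bw=\theta_\epsilon*\bw$, and $\theta$ is as in Lemma
\ref{lem:flux}. Let $\bP_\epsilon$ be the composition of $D_\epsilon$ with
the Helmholtz projection of $\R^n$. Its symbol is
\[
\big(1-\widehat\eta(\epsilon\xi)\big)
\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big),
\]
which satisfies the hypothesis of Lemma \ref{lem:comm} uniformly in
$\epsilon$. The operator $\bP_\epsilon$ is self-adjoint on $L^2(\R^n)$, its
values are divergence-free, and it agrees with $D_\epsilon$ on
divergence-free fields.

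\begin{lemma}[Locality]\label{lem:local}
The convolution kernel of $\bP_\epsilon$ is supported in
$\overline{B(0,\epsilon)}$.
\end{lemma}

\pf Let $k_\epsilon:=\Gamma-\eta_\epsilon*\Gamma$. As $\eta$ is radial, the
mean value property gives $k_\epsilon(x)=0$ for $|x|>\epsilon$. Moreover,
$\widehat{k_\epsilon}(\xi)=-(1-\widehat\eta(\epsilon\xi))/|\xi|^2$, so that
$\bP_\epsilon\bw=D_\epsilon\bw-\nabla k_\epsilon*(\nabla\cdot\bw)$. \fin

Given numbers $\epsilon_j\in(0,r_j]$ and $\bv\in L^2_\sigma(\Omega)$, we
define
\begin{equation}\label{defG}
G_j\bv:=\varphi_j\bv-\bP_{\epsilon_j}(\varphi_jD_{\epsilon_j}\bv),\qquad
G\bv:=\sum_jG_j\bv
=\bv-\sum_j\bP_{\epsilon_j}(\varphi_jD_{\epsilon_j}\bv).
\end{equation}

\begin{proposition}[Smoothing Operator]\label{prop:G}
The following hold, with constants independent of $j$ and of the numbers
$\epsilon_j$.
\begin{itemize}
\item[(I)] $G_j\bv$ is supported in $2B_j$, and
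$G_j\bv=\varphi_j\,\theta_{\epsilon_j}*\bv+E_j\bv$, where
\begin{equation}\label{Ej}
\|\nabla E_j\bv\|_2\leq Cr_j^{-1}\|D_{\epsilon_j}\bv\|_{L^2(2B_j)}.
\end{equation}
Moreover,
\begin{equation}\label{Gj}
\|G_j\bv\|_2+\epsilon_j\|\nabla G_j\bv\|_2\leq C\|\bv\|_{L^2(B_j^*)}.
\end{equation}
\item[(II)] $G$ maps $\Cs$ into itself and is bounded on
$L^2_\sigma(\Omega)$.
\item[(III)] $G$ is symmetric. More precisely, for
$\bv,\bw\in L^2_\sigma(\Omega)$,
\begin{equation}\label{symmetry}
\langle\bw,G\bv\rangle=\langle\bw,\bv\rangle
-\sum_j\int\varphi_j\,D_{\epsilon_j}\bw\cdot D_{\epsilon_j}\bv.
\end{equation}
\end{itemize}
\end{proposition}

\pf The assertion on the support follows from Lemma \ref{lem:local}. Since
$D_{\epsilon_j}\bv$ is divergence-free in $\R^n$, we have
$\bv=\theta_{\epsilon_j}*\bv+\bP_{\epsilon_j}D_{\epsilon_j}\bv$. This gives
the decomposition in (I) with
\[
E_j\bv=\varphi_j\bP_{\epsilon_j}(D_{\epsilon_j}\bv)
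-\bP_{\epsilon_j}(\varphi_jD_{\epsilon_j}\bv).
\]
By Lemma \ref{lem:local}, the right-hand side is unchanged if
$D_{\epsilon_j}\bv$ is multiplied by the indicator function of $2B_j$. Hence
Lemma \ref{lem:comm} yields \eqref{Ej}. Estimate \eqref{Gj} follows from
\eqref{defG}, \eqref{Ej} and Young's inequality.

By \eqref{Gj} and the bounded overlap, the series $\sum_jG_j\bv$ converges
in $L^2$, and $\|G\bv\|_2\leq C\|\bv\|_2$. If $\bv\in\Cs$, the last sum in
\eqref{defG} has finitely many non-zero terms, and each of them belongs to
$\Cs$. This proves (II). Finally, (III) holds because $\bP_{\epsilon_j}$ is
self-adjoint and $\bP_{\epsilon_j}\bw=D_{\epsilon_j}\bw$. \fin

\subsection{Approximation by Compactly Supported Solenoidal Fields}
\label{sub:approx}

In the domains of Theorem \ref{thm:main}(II), a standard duality argument
shows that the impermeability condition does not depend on the exponent.

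\begin{lemma}\label{lem:duality}
Let $\Omega$ be a bounded domain which is uniform or has continuous
boundary. Then $L^2_\sigma(\Omega)\cap L^q(\Omega)=L^q_\sigma(\Omega)$ for
$2\leq q<\infty$.
\end{lemma}

\pf In both cases, restrictions of functions in $C_0^\infty(\R^n)$ are dense
in $W^{1,q'}(\Omega)$. For a continuous boundary this is
\cite[Theorem 3.22]{AF}. For a uniform domain it follows from the existence
of a bounded extension operator $W^{1,q'}(\Omega)\to W^{1,q'}(\R^n)$
\cite{Jones}.

Let $\bv\in L^2_\sigma(\Omega)\cap L^q(\Omega)$. By the Hahn--Banach
theorem, it suffices to show that $\bv$ is annihilated by each field in
$L^{q'}(\Omega)$ that annihilates $\Cs$. Such a field is the gradient of
some $f\in W^{1,1}_{\mathrm{loc}}(\Omega)$ \cite[Lemma III.1.1]{Galdi}. The
truncations of $f$ belong to $W^{1,q'}(\Omega)$, and their gradients tend to
$\nabla f$ in $L^{q'}$. Hence $\nabla f$ is a limit in $L^{q'}(\Omega)$ of
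gradients of functions in $C_0^\infty(\R^n)$. These are orthogonal to
$L^2_\sigma(\Omega)$, so $\int\bv\cdot\nabla f=0$. The opposite inclusion is
clear. \fin

In the plane, a H\"older continuous solenoidal field must be small where
the boundary is rough. The next estimate makes this precise.

\begin{proposition}[Planar Weighted Estimate]\label{prop:planar}
Suppose that $n=2$, that $\R^2\setminus\Omega$ has finitely many components,
and that $1/3<\gamma<1$. If
$\bv\in L^2_\sigma(\Omega)\cap C^\gamma(\overline\Omega)$, then
\begin{equation}\label{weighted}
\int_\Omega|\bv|^2\delta^{\gamma-1}\,dx
\leq C(\Omega,\gamma)\|\bv\|^2_{C^\gamma(\overline\Omega)},
\end{equation}
and $\bv$ lies in the closure of $\Cs$ in
$L^2(\Omega;\delta^{\gamma-1}dx)$.
\end{proposition}

\pf We may assume that $\|\bv\|_{C^\gamma(\overline\Omega)}\leq1$. The zero
extension of $\bv$ equals $\nabla^\perp\psi$ for a compactly supported
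Lipschitz function $\psi$ on $\R^2$.

\smallskip\noindent\emph{Part 1: The set $S:=\psi(\R^2\setminus\Omega)$ is
finite.} Choose $\nabla^\perp\psi_k\in\Cs$ converging to $\bv$ in $L^2$,
with the $\psi_k$ supported in a fixed disc. After passing to a subsequence,
$\sum_k\|\psi_k-\psi\|_{H^1}^2<\infty$. Thus, for any given center,
$\psi_k\to\psi$ uniformly on the circle of almost every radius.

Let $F$ be a component of $\R^2\setminus\Omega$ with more than one point.
Each $\psi_k$ is equal to a constant $c_k$ on $F$. If $x\in F$, all small
circles centered at $x$ meet $F$. Hence $c_k$ converges, and $\psi$ takes
the value $\lim c_k$ at points arbitrarily close to $x$. By continuity,
$\psi$ is constant on $F$.

\smallskip\noindent\emph{Part 2: Proof of \eqref{weighted}.} Suppose that
$|\bv(x)|\geq\delta(x)^\gamma$. Integrating $\nabla\psi$ from $x$ to a
nearest boundary point, we get
$\dist(\psi(x),S)\leq2\delta(x)|\bv(x)|$. Consequently, wherever
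$\bv\neq0$,
\begin{equation}\label{pointwise}
|\bv|^2\delta^{\gamma-1}\leq\delta^{3\gamma-1}
+2\sum_{c\in S}|\bv|^{3-\gamma}|\psi-c|^{\gamma-1}.
\end{equation}
The first term is bounded. To treat the others, let $a=2^{-k}$ with
$k\geq0$, and cover the plane by a grid of squares of side
$\ell:=(a/16)^{1/\gamma}$. Let $Q$ be a square that meets
$E_a:=\{a/2<|\bv|\leq a\}$. The oscillation of $\bv$ on $Q\cap\Omega$ is at
most $a/8$. Therefore, on $Q\cap\Omega$, we have $|\bv|\leq2a$, and one
partial derivative of $\psi$, say $\partial_2\psi$, has constant sign and
modulus at least $a/5$.

Since $\nabla\psi=0$ almost everywhere outside $\Omega$, the function $\psi$
is monotone on each vertical segment of $Q$, with variation at most
$2a\ell$. Changing variables on these segments, we obtain
\[
\int_{Q\cap E_a}|\bv|^{3-\gamma}|\psi-c|^{\gamma-1}
\leq Ca^{2-\gamma}\int_{Q\cap\Omega}|\partial_2\psi|\,|\psi-c|^{\gamma-1}
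\leq Ca^{2-\gamma}\ell\,(a\ell)^\gamma
\leq C\ell^{3\gamma-1}|Q|.
\]
The squares that meet $\Omega$ have total area at most $C$, so the integral
over $E_a$ is at most $Ca^{(3\gamma-1)/\gamma}$. We sum over $k$ and use
\eqref{pointwise}.

\smallskip\noindent\emph{Part 3: Approximation.} Let $f_k$ be a primitive of
the indicator function of $\{s\in\R:\dist(s,S)>1/k\}$. The fields
$\bv_k:=\nabla^\perp(f_k\circ\psi)=f_k'(\psi)\bv$ are divergence-free and
have compact support in $\Omega$. They satisfy $|\bv_k|\leq|\bv|$. They also
tend to $\bv$ almost everywhere, because $\nabla\psi=0$ almost everywhere on
$\psi^{-1}(S)$. By \eqref{weighted} and dominated convergence,
$\bv_k\to\bv$ in $L^2(\Omega;\delta^{\gamma-1}dx)$. It remains to mollify
each $\bv_k$. \fin

\subsection{A H\"older Shear Profile}\label{sub:profile}

We need a function that passes from the value $0$ to the value $1$, although
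it solves $\partial_s^2Z=\partial_sZ$ outside a Cantor set. Let
$\Pi:=\R\times[-1/2,1/2]$, with coordinates $(s,y)$.

\begin{proposition}[Shear Profile]\label{prop:profile}
There are a compact totally disconnected set $K\subset(0,2)\times\R$ with
$\dim K\leq1+\gamma$ and a Lipschitz function $Z:\Pi\to\R$ with the
following properties, where $K^\#:=K+(9\Z\times\{0\})$.
\begin{itemize}
\item[(I)] $Z(s+9,y)=Z(s,y)+1$, and $Z(s,y)=1$ for $2\leq s\leq9$.
\item[(II)] The function $z:=\partial_sZ$ belongs to $C^\gamma(\Pi)$, and
$\partial_sz=z$ in the sense of distributions in the interior of
$\Pi\setminus K^\#$.
\item[(III)] There are $g_j\in C^\infty(\R^2)$, $9$-periodic in $s$ and zero
for $2\leq s\leq9$, such that $y-g_j(s,y)$ is locally constant in a
neighborhood of $K^\#$ and
\[
\|g_j\|_{L^\infty}\to0,\qquad\sup_j\|\nabla g_j\|_{L^\infty}<\infty,\qquad
|\supp g_j\cap([0,9]\times\R)|\to0.
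\]
\end{itemize}
\end{proposition}

\pf We first work in the variables $(a,y)$, where $a=\exp s$. There the
equation becomes $\partial_a^2Y=0$.

\smallskip\noindent\emph{Part 1: The Cantor set.} The hat function
$H(y):=\max\{1-|y|,0\}$ satisfies
\begin{equation}\label{hat}
H(y)=\sum_{|i|<N}H(i/N)\,H(Ny-i)\qquad\text{for every integer }N\geq1.
\end{equation}
For $j\geq0$, put $N_j:=N_0+j$ and $k_j:=\lceil N_j^\gamma\rceil$, where the
integer $N_0$ is so large that $N_j\geq40k_j$ for all $j$. Let $\ell_0:=1$
and $\ell_{j+1}:=\ell_j/N_j$.

A box of generation $j$ will be a closed rectangle
$R=I\times[y_R-\ell_j,y_R+\ell_j]$ with $|I|=\ell_j$. It carries an
amplitude $A_R$ with $|A_R|\leq\ell_j^{\gamma-1}$ and the density
\[
\mu_R(a,y):=A_R\,\mathbf{1}_I(a)\,H\big((y-y_R)/\ell_j\big).
\]
Generation $0$ has two boxes, both with $y_R=0$. The first has $I=[2,3]$ and
$A_R=1$, and the second has $I=[6,7]$ and $A_R=-1$.

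Let $R$ be a box of generation $j$, and write $N=N_j$, $k=k_j$ and
$\ell=\ell_{j+1}$. Divide $I$ into $k$ equal intervals $J$, each of length
at least $40\ell$. Take one of them, with midpoint $m$, and an integer $i$
with $|i|<N$. Let $\iota\in\{0,\dots,4\}$ be the residue of $i$ modulo $5$.
To the pair $(J,i)$ we associate two boxes of generation $j+1$, called
children of $R$, with
\[
\text{centers }\ \big(m\pm(4\iota+2)\ell,\ y_R+i\ell\big)
\qquad\text{and amplitude }\ \frac{N}{2k}H(i/N)A_R.
\]
This amplitude has modulus at most $\ell^{\gamma-1}/2$, and the children are
contained in $R$. Two children with different horizontal positions are at
least $3\ell$ apart horizontally. Two distinct children with the same
horizontal position have indices $i$ differing by at least $5$, so they are
at least $3\ell$ apart vertically. By induction, distinct boxes of
generation $j$ are at least $3\ell_j$ apart in the maximum norm.

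Let $K_0$ be the set of points that lie in a box of every generation. It is
compact and totally disconnected. A box of generation $j$ has
$2k_j(2N_j-1)\leq8N_j^{1+\gamma}$ children, so
\begin{equation}\label{count}
\text{generation $j$ has at most }\ 2\cdot8^j\ell_j^{-1-\gamma}\
\text{ boxes.}
\end{equation}
Since $\ell_j\leq1/j!$, both $8^j$ and $N_j$ are $O(\ell_j^{-\kappa})$ for
every $\kappa>0$. Covering $K_0$ by generation $j+1$ at the scales between
$\ell_{j+1}$ and $\ell_j$, we find that $\dim K_0\leq1+\gamma$.

\smallskip\noindent\emph{Part 2: The profile.} With $R$ as above, let $f_R$
be the sum of the densities of its children minus $\mu_R$. For each $y$ and
each $J$, the function $f_R(\cdot,y)$ has integral zero over $J$, by
\eqref{hat}. On $J$ it is even about the midpoint, so its first moment over
$J$ vanishes too. Hence
\[
Y_R(a,y):=\int_{-\infty}^a(a-b)f_R(b,y)\,db
\]
is supported in $R$, and both $Y_R$ and $\partial_aY_R$ vanish when $a$ is
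an endpoint of some $J$. For almost every $y$, at most two indices $i$
contribute to $f_R$ and $\partial_yf_R$. Therefore
\[
|f_R|\leq2\ell^{\gamma-1},\qquad
\int_J|f_R|\,da\leq\frac{2|A_R|\ell_j}{k}\leq2\ell^\gamma,\qquad
\int_J|\partial_yf_R|\,da\leq3\ell^{\gamma-1}.
\]
Let $Y_{j+1}$ be the sum of the $Y_R$ over generation $j$. The supports are
disjoint, so
\begin{equation}\label{Ybounds}
|\partial_aY_{j+1}|\leq2\ell_{j+1}^\gamma,\qquad
|\nabla\partial_aY_{j+1}|\leq5\ell_{j+1}^{\gamma-1},\qquad
|\partial_yY_{j+1}|\leq3N_j\ell_{j+1}^\gamma.
\end{equation}
Define $Y_0$ by the same integral as $Y_R$, with the sum of the two
densities of generation $0$ in place of $f_R$. Put $Y:=\sum_{j\geq0}Y_j$.

By \eqref{Ybounds}, $Y$ is Lipschitz. Also $\partial_aY\in C^\gamma(\R^2)$,
because $\ell_{j+1}\leq\ell_j/40$ implies
\[
\sum_j\min\{\ell_j^\gamma,\ \ell_j^{\gamma-1}r\}\leq Cr^\gamma,\qquad r>0.
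\]
The function $\partial_a^2(Y_0+\dots+Y_j)$ is the sum of the densities of
generation $j$. Hence $\partial_a^2Y=0$ outside $K_0$. Finally, $Y=0$ for
$a\leq2$, and $Y=Y_0=4H(y)$ for $a\geq7$.

Now set
\[
K:=\{(s,y):(\exp s,y)\in K_0\},\qquad
Z(s,y):=\frac{Y(\exp s,y)}{4H(y)}\quad(0\leq s\leq9,\ |y|\leq1/2),
\]
and extend $Z$ by the rule $Z(s+9,y)=Z(s,y)+1$. Since
$0<\log2<\log7<2$ and $\partial_s^2-\partial_s=a^2\partial_a^2$, we obtain
(I) and (II).

\smallskip\noindent\emph{Part 3: The functions $g_j$.} For each box $R$ of
generation $j\geq1$, choose a smooth $\zeta_R$ with values in $[0,1]$ and
$|\nabla\zeta_R|\leq C/\ell_j$, equal to one near $R$ and supported in the
$\ell_j$-neighborhood of $R$. These supports are disjoint and lie in
$\{1<a<\exp2\}$. For $0\leq s\leq9$, let
\[
g_j(s,y):=\sum_R\zeta_R(\exp s,y)\,(y-y_R),
\]
and extend $g_j$ periodically. Then $|g_j|\leq2\ell_j$,
$|\nabla g_j|\leq C$, and $y-g_j=y_R$ where $\zeta_R=1$. By \eqref{count},
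the support in one period has measure at most $C8^j\ell_j^{1-\gamma}$, which
tends to zero. \fin

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{A Criterion for Energy Conservation in Bounded Open Sets}

All cases of Theorem \ref{thm:main} come from the following statement, in
which $\gamma$ may be any number in $(0,1)$.

\begin{theorem}[Conservation Criterion]\label{thm:criterion}
Let $X$ be a Banach space which is continuously embedded in $L^2(\Omega)$
and contains $\Cs$ as a dense subspace. Let $\bu\in L^3(0,T;X)$ be a weak
solution that satisfies \eqref{interior} for every $j$. Suppose there is
$M\in L^3(0,T)$ such that, for almost every $t$,
\begin{equation}\label{hypothesis}
[\bu(t)]_\gamma\leq M(t),\qquad
\Lambda(\bu(t),\bv)\leq M(t)\|\bv\|_X\quad\text{for all }\bv\in X.
\end{equation}
Then $\bu$ conserves energy.
\end{theorem}

\pf Note that $X\subset L^2_\sigma(\Omega)$ and that
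$\bu\in L^3(0,T;L^\infty(B_j^*))$ for each $j$. Let $\mathbf{c}_j(t)$ be the
mean of $\bu(t)$ over $B_j^*$. If $\bw\in H^1$ is supported in $2B_j$, then
$\int(\bu\cdot\nabla)\bw=0$, and so
\begin{equation}\label{basic}
\Big|\int\bu\otimes\bu:\nabla\bw\Big|
=\Big|\int(\bu-\mathbf{c}_j)\cdot(\bu\cdot\nabla)\bw\Big|
\leq Mr_j^\gamma\|\bu\|_{L^2(B_j^*)}\|\nabla\bw\|_2.
\end{equation}
We shall use the majorants
\[
m_j(t):=\big(1+M(t)r_j^{\gamma-1}\big)\|\bu(t)\|^2_{L^2(B_j^*)}.
\]
By \eqref{hypothesis} and the bounded overlap,
\begin{equation}\label{summable}
\sum_jm_j\leq C\|\bu\|_2^2+M^2\|\bu\|_X\in L^1(0,T).
\end{equation}

\smallskip\noindent\emph{Part 1: The local fluxes add up to zero.} Let
\[
F_j(t):=\frac12\int|\bu|^2\,\bu\cdot\nabla\varphi_j\,dx.
\]
Fix $t$ such that \eqref{hypothesis} holds and $\bu(t)\in X$. For
$\bv\in X$ we have $\int\bv\cdot\nabla\varphi_j=0$. Therefore
\[
\Big|\int|\bu|^2\,\bv\cdot\nabla\varphi_j\Big|
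=\Big|\int\big(|\bu|^2-|\mathbf{c}_j|^2\big)\bv\cdot\nabla\varphi_j\Big|
\leq CMr_j^{\gamma-1}\|\bu\|_{L^2(B_j^*)}\|\bv\|_{L^2(B_j^*)}.
\]
By \eqref{hypothesis}, the linear functional
$\bv\mapsto\sum_j\int|\bu|^2\bv\cdot\nabla\varphi_j$ is bounded on $X$. It
vanishes on $\Cs$, where the sum is finite and $\sum_j\nabla\varphi_j=0$.
Hence it vanishes on $X$. Taking $\bv=\bu(t)$, we conclude that
\begin{equation}\label{fluxsum}
|F_j|\leq Cm_j\qquad\text{and}\qquad\sum_jF_j=0
\qquad\text{almost everywhere in }(0,T).
\end{equation}

\smallskip\noindent\emph{Part 2: The regularized energy.} Fix an integer $L$
and $0<\epsilon\leq\min_{j\leq L}r_j$. Let $G$ be the operator \eqref{defG}
with $\epsilon_j=\epsilon$ for $j\leq L$ and $\epsilon_j=r_j$ for $j>L$. For
$\bv\in X$, put
\[
b(t,\bv):=\sum_j\int\bu(t)\otimes\bu(t):\nabla G_j\bv\,dx.
\]
By \eqref{Gj}, \eqref{basic} and \eqref{hypothesis}, the series converges
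absolutely and
\begin{equation}\label{bbound}
|b(t,\bv)|\leq C_{L,\epsilon}M(t)\Lambda(\bu(t),\bv)
\leq C_{L,\epsilon}M(t)^2\|\bv\|_X.
\end{equation}

Let $\chi\in C_0^\infty(0,T)$. Denote by $f^\tau=\kappa_\tau*f$ the
convolution in time with an even mollifier. For small $\tau$ and
$t\in\supp\chi$, we claim that
\begin{equation}\label{mollified}
\langle\partial_t\bu^\tau(t),G\bv\rangle
=\int\kappa_\tau(t-s)\,b(s,\bv)\,ds,\qquad\bv\in X.
\end{equation}
If $\bv\in\Cs$, then $G\bv\in\Cs$, and \eqref{mollified} is Definition
\ref{def:weak} with the test field $\kappa_\tau(t-s)G\bv(x)$. Both sides are
continuous in $\bv\in X$, so the claim follows.

We take $\bv=\bu^\tau(t)$ in \eqref{mollified}. As $G$ is symmetric, the
left-hand side becomes
$\frac12\frac{d}{dt}\langle\bu^\tau,G\bu^\tau\rangle$. Multiplying by $\chi$
and integrating, we get
\[
-\frac12\int_0^T\chi'\,\langle\bu^\tau,G\bu^\tau\rangle\,dt
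=\int_0^Tb\big(s,(\chi\bu^\tau)^\tau(s)\big)\,ds.
\]
As $\tau\to0$, we have $(\chi\bu^\tau)^\tau\to\chi\bu$ in $L^3(0,T;X)$.
Since $M^2\in L^{3/2}(0,T)$, estimate \eqref{bbound} allows us to pass to
the limit. In view of \eqref{symmetry}, the result is
\begin{equation}\label{regularized}
-\frac12\int_0^T\chi'\,\|\bu\|_2^2\,dt
=\sum_j\int_0^T\Big(\chi\int\bu\otimes\bu:\nabla G_j\bu\,dx
-\frac{\chi'}{2}\int\varphi_j|D_{\epsilon_j}\bu|^2\,dx\Big)dt.
\end{equation}

\smallskip\noindent\emph{Part 3: Removing the regularization.} For $j>L$ we
have $\epsilon_j=r_j$. By \eqref{Gj} and \eqref{basic}, the $j$-th term of
\eqref{regularized} then has modulus at most $C_\chi\int_0^Tm_j$.

For $j\leq L$ we let $\epsilon\to0$. Then $D_\epsilon\bu\to0$ in
$L^3(0,T;L^2)$, so the integral containing $|D_\epsilon\bu|^2$ tends to
zero. By \eqref{Ej} and \eqref{basic}, so does the contribution of $E_j\bu$.
By Lemma \ref{lem:flux}, the contribution of
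$\varphi_j\,\theta_\epsilon*\bu$ tends to $\int_0^T\chi F_j$. Thus
\[
\Big|\frac12\int_0^T\chi'\,\|\bu\|_2^2\,dt
+\sum_{j\leq L}\int_0^T\chi F_j\,dt\Big|
\leq C_\chi\sum_{j>L}\int_0^Tm_j\,dt.
\]
We now let $L\to\infty$ and use \eqref{summable} and \eqref{fluxsum}. This
gives $\int_0^T\chi'\|\bu\|_2^2\,dt=0$ for every $\chi\in C_0^\infty(0,T)$.
\fin

\subsection{Energy Conservation for H\"older Solutions
(Theorem \ref{thm:main})}

Since $3\gamma>1$, the assumption
$\bu\in L^3(0,T;C^\gamma(\overline\Omega))$ implies \eqref{interior}. We
apply Theorem \ref{thm:criterion} with
$M(t)=C\|\bu(t)\|_{C^\gamma(\overline\Omega)}$. The first inequality in
\eqref{hypothesis} is then clear, and it remains to choose $X$.

In case (I), take $X=L^q_\sigma(\Omega)$, so that $\bu\in L^3(0,T;X)$.
Summing over the layers $\{2^{-k-1}\leq\delta<2^{-k}\}$ and using
$(1-\gamma)q'<n-d$, we see that $\delta^{\gamma-1}\in L^{q'}(\Omega)$. By
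H\"older's inequality and the bounded overlap,
\[
\Lambda(\bu,\bv)
\leq\|\bu\|_{L^\infty}\sum_jr_j^{\gamma-1}|B_j^*|^{1/q'}\|\bv\|_{L^q(B_j^*)}
\leq C\|\bu\|_{L^\infty}\|\delta^{\gamma-1}\|_{L^{q'}}\|\bv\|_{L^q}.
\]
This is the second inequality in \eqref{hypothesis}.

In case (II), Lemma \ref{lem:duality} shows that
$\bu(t)\in L^q_\sigma(\Omega)$ for all finite $q$ and almost every $t$. Thus
(I) applies when $q$ is large.

In case (III), let $X$ be the closure of $\Cs$ in
$L^2(\Omega;\delta^{\gamma-1}dx)$. It is embedded in $L^2(\Omega)$ because
$\delta$ is bounded. Proposition \ref{prop:planar} gives $\bu(t)\in X$ and
$\|\bu(t)\|_X\leq C\|\bu(t)\|_{C^\gamma(\overline\Omega)}$. By the
Cauchy--Schwarz inequality, $\Lambda(\bu,\bv)\leq C\|\bu\|_X\|\bv\|_X$.
Hence Theorem \ref{thm:criterion} applies again. \fin

\subsection{A H\"older Solution that Loses Energy (Theorem \ref{thm:sharp})}

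It suffices to treat $n=3$. For $n>3$ we then take
$\Omega\times(0,1)^{n-3}$ and the field $(\bU,0)$. It is approximated by
multiplying the three-dimensional approximations by cutoff functions of the
additional variables.

Let $\be_1,\be_2,\be_3$ be the standard basis and $\be:=(1,1,1)$. The pair
\eqref{example} solves \eqref{euler} if and only if
\begin{equation}\label{profileeq}
\nabla\cdot(\bU\otimes\bU)=\bU-\be,\qquad\nabla\cdot\bU=0
\qquad\text{in }\Omega.
\end{equation}
We obtain $\Omega$ by bending a straight tube with axis $\R\be$ into a
closed one, and $\bU$ is the image of the constant field $\be$. Let
$K^\#,Z,z,g_j$ be given by Proposition \ref{prop:profile}. Subscripts are
read modulo $3$.

\smallskip\noindent\emph{Part 1: The duct.} For $0<\rho\leq1/4$, consider
the solid torus
\[
\mathcal{T}_\rho:=\{\xi\in\R^3:\dist(\xi,\R\be)<\rho\}\big/\,9\Z\be.
\]
For $i=1,2,3$, let $s_i(\xi):=\xi_{i+1}-3i$ and
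$y_i(\xi):=\xi_{i+1}-\xi_{i+2}$. Neither function depends on $\xi_i$, and
$|y_i|<1/2$ on the tube. Define
\[
\Phi(\xi):=\xi-9\sum_{i=1}^3Z\big(s_i(\xi),y_i(\xi)\big)\,\be_i.
\]
Property (I) of $Z$ gives $\Phi(\xi+9\be)=\Phi(\xi)$, so $\Phi$ is a
Lipschitz map from $\mathcal{T}_{1/4}$ to $\R^3$.

Put $\sigma(\xi):=(\xi_1+\xi_2+\xi_3)/3$, so that $|\xi_k-\sigma|<1/4$ on
the tube. The three open sets
\[
W_i:=\{\xi\in\mathcal{T}_{1/4}:\sigma(\xi)\in(3i-3/4,\ 3i+11/4)+9\Z\}
\]
cover $\mathcal{T}_{1/4}$. On $W_i$ we have $s_k\in(2,9)+9\Z$ for $k\neq i$.
Hence, after lifting $W_i$ to the straight tube,
\begin{equation}\label{shear}
\Phi(\xi)=\xi-9Z(s_i,y_i)\,\be_i+\text{constant}\qquad\text{on }W_i.
\end{equation}
This is a Lipschitz shear. Thus $\Phi$ is open, locally bi-Lipschitz and
locally volume preserving.

We next check that $\Phi$ is injective on the central circle. If
$\Phi(\alpha\be)=\Phi(\beta\be)$, then
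\[
\alpha-\beta=9\big(Z(\alpha-3i,0)-Z(\beta-3i,0)\big),\qquad i=1,2,3.
\]
The three sets $[3i,3i+2]+9\Z$ are disjoint, so one of them contains neither
$\alpha$ nor $\beta$. For that $i$ both values of $Z$ are integers, and
therefore $\alpha-\beta\in9\Z$.

It follows that $\Phi$ is injective on $\overline{\mathcal{T}_\rho}$ for
some $\rho<1/4$. Otherwise, pairs of distinct points with equal images would
accumulate at a single point of the circle, contrary to local injectivity.
Fix such a $\rho$ and write $\mathcal{T}=\mathcal{T}_\rho$. By compactness,
$\Phi$ is bi-Lipschitz on $\overline{\mathcal{T}}$. Set
\[
\Sigma_i:=\{\xi\in\overline{\mathcal{T}}:(s_i(\xi),y_i(\xi))\in K^\#\},
\qquad\Sigma:=\Sigma_1\cup\Sigma_2\cup\Sigma_3,\qquad
\Omega:=\Phi(\mathcal{T}\setminus\Sigma).
\]
The compact set $\Sigma_i$ lies in $W_i$ and does not meet the other two
sets $W_k$. In affine coordinates, it is contained in the product of $K$
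with an interval. So $\Sigma$ has upper Minkowski dimension at most
$2+\gamma$ and topological dimension at most $1$. A set of topological
dimension at most $1$ does not disconnect a connected three-dimensional
manifold \cite[Chapter IV]{HW}. Hence $\Omega$ is a bounded domain. Since
$\partial\Omega\subset\Phi(\partial\mathcal{T}\cup\Sigma)$, we have
$\dim\partial\Omega\leq2+\gamma$.

\smallskip\noindent\emph{Part 2: The velocity.} As $\be\cdot\nabla s_i=1$
and $\be\cdot\nabla y_i=0$, the image $\bU$ of $\be$ under $\Phi$ is given by
\[
\bU(\Phi(\xi)):=(\be\cdot\nabla)\Phi(\xi)
=\be-9\sum_{i=1}^3z(s_i,y_i)\,\be_i.
\]
It belongs to $C^\gamma(\overline\Omega)$, because $z\in C^\gamma$ and
$\Phi^{-1}$ is Lipschitz.

By \eqref{shear}, for $\xi\in W_i$ the coordinates $x_{i+1},x_{i+2}$ of
$x=\Phi(\xi)$ differ from $\xi_{i+1},\xi_{i+2}$ by constants. On the image
of $W_i\cap\mathcal{T}$ we therefore have, for some constants $c,c'$,
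\[
\bU=\be+w\,\be_i,\qquad
w(x)=-9\,z(x_{i+1}-c,\ x_{i+1}-x_{i+2}-c').
\]
This field does not depend on $x_i$, and its other two components are equal
to $1$. In particular, it is non-zero and divergence-free. Outside
$\Phi(\Sigma)$, property (II) of $Z$ gives
\[
\nabla\cdot(\bU\otimes\bU)=(\partial_{i+1}+\partial_{i+2})w\ \be_i
=w\,\be_i=\bU-\be
\]
in the sense of distributions. This proves \eqref{profileeq}.

\smallskip\noindent\emph{Part 3: The boundary condition.} Fix $q<\infty$.
We first approximate $\be$ in $L^q(\mathcal{T})$ by smooth divergence-free
fields with compact support in $\mathcal{T}\setminus\Sigma$. The functions
$(y_1,y_2)$ are coordinates on the cross-section of $\mathcal{T}$, and
$\be=\nabla y_1\times\nabla y_2$. Let $\zeta(y_1,y_2)$ be smooth, with
compact support in the cross-section. Define
\[
\Psi_j(\xi):=\xi+\sum_{i=1}^3g_j(s_i,y_i)\,\be_{i+2},\qquad
y_i^j:=y_i\circ\Psi_j,\qquad
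\bv_j:=\zeta(y_1^j,y_2^j)\,\nabla y_1^j\times\nabla y_2^j.
\]
The fields $\bv_j$ are well defined on $\mathcal{T}$, smooth and
divergence-free. By property (III), they are uniformly bounded and agree
with $\zeta\be$ outside sets whose measure tends to zero. For large $j$ they
vanish near $\partial\mathcal{T}$, because $g_j\to0$ uniformly.

Since $y_1^j+y_2^j+y_3^j=0$, we have
$\nabla y_1^j\times\nabla y_2^j=\nabla y_i^j\times\nabla y_{i+1}^j$ for each
$i$. On $W_i$, the function $y_i^j$ equals $y_i-g_j(s_i,y_i)$, which is
locally constant near $\Sigma_i$. Hence $\bv_j$ also vanishes near $\Sigma$.
Letting $j\to\infty$ and then $\zeta\uparrow1$, we obtain the required
approximation of $\be$.

The map $\bv\mapsto(D\Phi\,\bv)\circ\Phi^{-1}$ is bounded from
$L^q(\mathcal{T}\setminus\Sigma)$ to $L^q(\Omega)$. It sends $\be$ to $\bU$
and preserves compactness of supports. The images of the $\bv_j$ are
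divergence-free for large $j$. Indeed, $\Phi$ preserves volume, so for
$f\in C_0^\infty(\R^3)$,
\[
\int_\Omega\big((D\Phi\,\bv_j)\circ\Phi^{-1}\big)\cdot\nabla f
=\int_{\mathcal{T}}\bv_j\cdot\nabla(f\circ\Phi)=0.
\]
Mollifying these images, we conclude that $\bU\in L^q_\sigma(\Omega)$. \fin

\begin{remark}
The energy in this example is lost on $\Phi(\Sigma)$, which consists of
three Cantor families of segments. That part of the boundary has no normal,
and impermeability holds there in the sense of Definition \ref{def:weak}.
The velocity is not parallel to the segments.

Two questions are not decided by our results. We do not know whether energy
can be lost, with $\gamma>1/3$, in an infinitely connected planar domain.
Also, Theorem \ref{thm:sharp} shows that \eqref{threshold} is optimal, but
we do not know whether the condition $d<n-(1-\gamma)q'$ is optimal for a
fixed $q$ in a general open set.
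\end{remark}

\end{document}
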